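\documentclass[aps,pre,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\newcommand{\eps}{\epsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{From Three Loops in $6-\eps$ Dimensions to the Spinning Spectrum of the 3D Lee-Yang CFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the Lorentzian inversion formula to compute the dimensions of all the leading-twist primaries of the Lee-Yang CFT to order $\eps^3$, one order beyond the known result. Degenerate three-field operators contribute for the first time at this order, and we find their contribution in closed form. The answer passes two three-loop checks at spin zero. We then extrapolate the spin-four primary $C$, which controls Lorentz breaking on the Fuzzy Sphere and whose published 3D estimates range from $4.58$ to $4.90$. We find $\Delta_C=4.706(5)$, where the error is a resummation estimate. When the exact 2D value $\Delta_C=18/5$ is not imposed, the series predicts it to be $3.59$.
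\end{abstract}

\maketitle

\section{Introduction}

This work takes up the recent Fuzzy Sphere determination of the 3D Lee-Yang (LY) spectrum by Elias Mir\'o and Delouche~\cite{EMD}, see also~\cite{ACKTX,FDV}, and sharpens its spinning sector by an analytic calculation.

The LY CFT is the fixed point of the $i\phi^3$ theory in $D=6-\eps$ dimensions~\cite{Fisher}. In $D=2$ it is the minimal model $M(2,5)$~\cite{Cardy}. Besides the identity and the energy-momentum tensor $T$, Ref.~\cite{EMD} identified three primaries in $D=3$: the scalars $\phi$ and $\phi^3$, and a spin-four operator $C$.

The scalars are by now under good control. Their dimensions are known to six loops~\cite{Schnetz}, and the resummed values $\Delta_\phi=0.211(3)$ and $\Delta_{\phi^3}=4.615(1)$~\cite{Gracey} agree with the Fuzzy Sphere values $0.214(2)$ and $4.613(6)$~\cite{ACKTX}.

The situation for $C$ is much worse. The Fuzzy Sphere gives $\Delta_C=4.58$~\cite{EMD} or $4.90$~\cite{FDV}, and the truncated bootstrap gives $4.75(1)$~\cite{GR}. To our knowledge the $\eps$-expansion stops at two loops~\cite{DK,Goncalves}, where two-sided Pad\'e approximants give $4.681$ and $4.709$~\cite{ACKTX}. The uncertainty affects the other levels too, because $\Delta_C$ sets one of the two exponents with which Ref.~\cite{EMD} extrapolates them to infinite volume.

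The operators $T$ and $C$ are the first two members of the leading-twist family $\phi\,\partial^\ell\phi$, $\ell=2,4,\dots$, with dimensions $2\Delta_\phi+\ell+\gamma_\ell$. Our main result is $\gamma_\ell$ at three loops for every even spin, Eqs.~\eqref{master}--\eqref{betas}. For $\ell=4$ it gives
\be
\Delta_C=8-\frac{16}{15}\eps-\frac{871}{30375}\eps^2+\left(\frac{68\,\zeta_3}{2025}-\frac{13359767}{984150000}\right)\eps^3+O(\eps^4)\,, \label{DC}
\ee
from which we estimate $\Delta_C=4.706(5)$ in $D=3$. We also obtain the OPE coefficient $f_{\phi\phi\phi}^2$ to order $\eps^3$.

The method is large-spin perturbation theory, as developed for the Wilson-Fisher fixed point in~\cite{AHvL}. The closest earlier work is that of Gon\c{c}alves~\cite{Goncalves}, who applied it to $\phi^3$ theory at order $\eps^2$. The dimension $\Delta_\phi$ is an input throughout, and we present no new Fuzzy Sphere data.

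\section{An inversion formula for the Lee-Yang CFT}

It is convenient to expand in $t=\eps/18$. We write $\Delta\equiv\Delta_\phi=\nu+\gamma_\phi=2-2\alpha$, where $\nu=D/2-1$ and~\cite{BKM}
\be
\gamma_\phi=-t-\tfrac{86}{9}t^2+\left(192\zeta_3-\tfrac{8375}{81}\right)t^3+\dots\,,\qquad \alpha=5t+\tfrac{43}{9}t^2+\dots\,. \label{input}
\ee
We trade the cross-ratios of $\langle\phi\phi\phi\phi\rangle$ for
\be
x=\frac{z}{1-z}\,,\qquad y=\frac1Y=\frac{1-\bar z}{\bar z}\,,\qquad L\equiv\log(1+y)\,,
\ee
so that crossing reads $G(z,\bar z)=(x/y)^\Delta G(1-z,1-\bar z)$. The collinear blocks are Legendre functions,
\be
k_h(y)=\cN_h\,q_h(y)\,,\qquad q_h(y)=2Q_{h-1}(1+2y)\,,\qquad \cN_h=\Gamma(2h)/\Gamma(h)^2\,.
\ee
They are eigenfunctions of $\cC_y=\partial_y\,y(1+y)\partial_y$ with eigenvalue $j=h(h-1)$. At large $y$, $k_h\to y^{-h}$, and at small $y$, $q_h\to-\log y-2S_1$. Harmonic sums have argument $h-1$ unless another is shown.\footnote{$S_{\pm a}(n)=\sum_{k=1}^n(\pm1)^k/k^a$ and $S_{1,-2}(n)=\sum_{k=1}^nS_{-2}(k)/k$. For non-integer $h$, $S_1=\Gamma'(h)/\Gamma(h)+\gamma_E$.}

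At leading twist the inversion formula~\cite{CH,SD} amounts to the following rule. Take the small-$x$ limit of $y^{-\Delta}G(1-z,1-\bar z)$ and apply the linear map $y^p\mapsto s_p(h)/s_{-\Delta}(h)$, where
\be
s_p(h)=\frac{\Gamma(h-p-1)}{\Gamma(-p)^2\,\Gamma(h+p+1)}=\frac{\sin^2\pi p}{\pi^2}\,\cI[y^p]\,,\qquad \cI[F]\equiv\int_0^\infty\! dy\,q_h(y)F(y)\,. \label{sp}
\ee
The outcome has the form
\be
U(x,h)=A(h)\,x^{\gamma(h)/2}\,. \label{U}
\ee
The operator of spin $\ell$ sits at the solution of $h=\Delta+\ell+\gamma(h)/2$, and has
\be
\gamma_\ell=\gamma(h)\,,\qquad \cN_h\, f^2_{\phi\phi\ell}=\frac{2(2h-1)\,s_{-\Delta}(h)\,A(h)}{1-\gamma'(h)/2}\,. \label{data}
\ee
As in~\cite{AHvL,Goncalves}, we take this rule to hold order by order in $\eps$ for even $\ell\geq2$.

Let us list the crossed-channel operators that matter at order $\eps^3$. The identity contributes $1$ to $U$. The field $\phi$ contributes at order $\eps$, since its leading power is close to $y^{-1}$. Any other primary $\cO$ has twist $2\Delta+2m+\gamma_\cO$ with $\gamma_\cO=O(\eps)$. By \eqref{sp}, its block $g_\cO$ contributes
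\be
\tfrac14\,\gamma_\cO^2\,f^2_{\phi\phi\cO}\;\cI[y^{-\Delta}g_\cO]/s_{-\Delta}\,, \label{each}
\ee
up to relative corrections of order $\eps^2$. The squared OPE coefficients are $O(1)$ at twist four, $O(\eps)$ at twist six, and $O(\eps^2)$ or smaller at higher twist~\cite{Goncalves}. We therefore need twist four at next-to-leading order and twist six at leading order. This raises two questions that are absent at two loops.

\noindent\emph{a) How do the twist-four blocks change away from $D=6$?}

\noindent\emph{b) What is the sum of $\gamma_\cO^2f^2_{\phi\phi\cO}$ over the degenerate twist-six primaries of a given spin?}

\noindent We answer them after dealing with $\phi$.

\subsection{Exchange of $\phi$}

Set $a=\Delta/2=1-\alpha$. As $x\to0$, the double series for the scalar block~\cite{DO} becomes
\be
g_\phi=-\frac{\Gamma(\Delta)}{\Gamma(a)^2}\sum_{m\geq0}\frac{(a)_m^2}{m!\,(\gamma_\phi)_m}\Big(\frac{y}{1+y}\Big)^{a+m}\big[\log x-L+2S_1(a+m-1)\big]\,.
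\ee
The sum multiplying $\log x$ is $y^a\,{}_2F_1(a,\gamma_\phi-a;\gamma_\phi;-y)$. The terms with $m\geq1$ are enhanced by $1/\gamma_\phi$. With $\tilde\alpha=\alpha+\gamma_\phi$, expanding gives
\be
y^{-\Delta}g_\phi=-\frac{\Gamma(\Delta)}{\Gamma(a)^2}\,y^\alpha\left\{\Big[\frac1y+\frac{(1-\alpha)(1-\tilde\alpha)}{\gamma_\phi}(1-\tilde\alpha L)\Big]\log x-\frac{2\zeta_2\alpha}{y}+\frac{2+L}{\gamma_\phi}+\dots\right\}.
\ee
Here and below we keep what is needed to know the logarithms in $U$ to order $t^3$, and its constant term to order $t^2$. This determines $\gamma$ to order $t^3$.

We parametrise the OPE coefficient by $b=O(\eps)$ and define
\be
b=-2f^2_{\phi\phi\phi}\,e^{-2\alpha\gamma_E}\frac{\Gamma(\Delta)^3}{\Gamma(a)^4}\,,\qquad R(h)=\frac{b\,e^{2\alpha S_1}}{(h-2\alpha)(h-1+2\alpha)}\,. \label{bdef}
\ee
The power $y^{\alpha-1}$, together with its prefactor and $f^2_{\phi\phi\phi}$, is mapped to $\frac12R\,[1+O(\alpha^3)]$. Using also $s_\alpha/s_{\alpha-1}=\alpha^2/(j-\alpha-\alpha^2)$ and $\cI[L]/\cI[1]=1/j$, we get
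\be
U_\phi=\frac R2\left\{\Big[1-\frac{25t-\frac{3745}{9}t^2}{j}-\frac{25t^2}{j^2}\Big]\log x-t\Big(10\zeta_2+\frac{50}{j}+\frac{25}{j^2}\Big)\right\}. \label{Uphi}
\ee
At one loop $\gamma=b/j$. Conservation of $T$ requires $\gamma_2=-2\gamma_\phi$, so $b=24t+O(t^2)$.

\subsection{Spinning blocks}

We label an exchanged operator of twist $\tau$ and spin $\ell'$ by $h'=\tau/2+\ell'$, $j'=h'(h'-1)$ and $\delta=\tau/2-\nu$. In our variables the $D=6$ block of Dolan and Osborn~\cite{DO} is
\be
g=\frac{1}{j'-\delta(\delta+1)}\left[\frac{\cC_x-\cC_Y}{(Y-x)^2}+2\,\frac{x(1+x)\partial_x+Y(1+Y)\partial_Y}{(Y-x)^3}\right]\Big(k_\delta(Y)k_{h'}(x)-k_{h'}(Y)k_\delta(x)\Big)\,, \label{g6}
\ee
where the derivatives act only on the last factor. For twist four we need $k_\delta(Y)=1-\frac\delta2\log[Y(1+Y)]+O(\delta^2)$, and for twist six $k_1(Y)=L$. We also use $1+Y(1+Y)\partial_Yq_{h'}=j'\int_0^Yq_{h'}$. As $x\to0$ we find
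\begin{align}
\text{twist four:}\quad g&\simeq\cN_{h'}\,y^{\nu+\delta}\Big[\big(1-\tfrac12\delta L\big)\,q_{h'}(x)+(\delta\log x-2)\,E[q_{h'}]\Big]\,,\label{g4lim}\\
\text{twist six:}\quad g&\simeq\cN_{h'}\,\frac{j'}{j'-2}\,y^2\Big[L\,q_{h'}(x)+2\log x\;E[q_{h'}]\Big]\,,\label{g6lim}
\end{align}
where
\be
E[F]\equiv\frac1Y\int_0^Y\!F(Y')\,dY'-\frac12F(Y)\,.
\ee
We have dropped $x$-independent terms of order $\eps$ in \eqref{g4lim} and of order one in \eqref{g6lim}. They only affect $A$ at order $t^3$.

We can now answer question \emph{a)}. To first order in $\eps$, the variations in $\delta$ and in $D$ add. The latter can thus be evaluated at $\delta=0$, where the block is that of a conserved current. Such blocks appear in the OPE of two free fields, so they obey the Laplace equation
\be
(Y-x)\,\partial_x\partial_Yg+\nu\,(\partial_x-\partial_Y)g=0\,. \label{laplace}
\ee
The $1/x$ term of this equation forces the coefficient of $\log x$ in $g$ to be proportional to $y^\nu$. Hence the only $D$-dependence we need is the factor $y^\nu$ already displayed in \eqref{g4lim}.

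The limit $x\to0$ does not commute with the sum over spins of $q_{h'}(x)$, which we have therefore left unexpanded. At large $j'$ with $xj'$ fixed, all other terms of the blocks are suppressed by $1/j'$.\footnote{In $D=6$ this is visible in \eqref{g6}. In general $D$, solving \eqref{laplace} at large $j'$ gives $g=k_{h'}(x)(Y-x)^{-\nu}+\nu(\nu-1)\,x(1+x)k_{h'}'(x)\,(Y-x)^{-\nu-1}/j'+\dots$.} The weights found below are $O(\log h'/h')$. The suppressed terms then have absolutely convergent sums, and their limit can be taken spin by spin.

\subsection{Summing the two towers}

For $\ell'=2,4,\dots$ the twist-four data are given by \eqref{data}. Up to a constant that cancels in \eqref{each}, and to the accuracy needed, $s_{-\Delta}$ equals $\hat s=(j+2\alpha)e^{-4\alpha S_1}$. We write the contribution of both towers in terms of a function $X$,
\be
U=1+U_\phi+\frac{b^2}{2\hat s}\,\cI[X]\,. \label{Utot}
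\ee
It is built from the three sums
\be
\Sigma_1=\!\!\sum_{h'=4,6,\dots}\!\!\frac{2h'-1}{j'}\,q_{h'}\,,\qquad
\Sigma_2=\!\!\sum_{h'=4,6,\dots}\!\!\frac{2h'-1}{j'^2}\,q_{h'}\,,\qquad
\Sigma_3=\!\!\sum_{h'=3,5,\dots}\!\!(2h'-1)\,w_{h'}\,q_{h'}\,,
\ee
with $w_{h'}$ given in \eqref{w} below. They are evaluated in Appendix~\ref{sums}.

At leading order only twist four contributes, and $X=\Sigma_1(x)-2E[\Sigma_1]$ with $\Sigma_1(x)\simeq\frac14\log^2x+\frac32\log x+3$. Together with \eqref{Uphi}, this gives the two-loop result
\be
\gamma=R\,\big[1+11t/j+O(t^2)\big]\,,\qquad A=1+O(t^2)\,. \label{twoloop}
\ee

Next we feed \eqref{twoloop} back into the crossed channel. There are three corrections. The weight becomes $\gamma^2\hat s=(b^2/j')(1+12t/j')$. The block \eqref{g4lim} has $\delta=t(12/j'-1)$ and $y^{\nu+\delta-\Delta}=1+12t\log y/j'$. Finally, $h'$ moves from $\ell'+2$ by $t(12/j'-10)$. This shift combines with the Jacobian in \eqref{data} into $t\,\Theta(x)$, where
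\be
\Theta(x)=\sum_{h'=4,6,\dots}\partial_{h'}\Big[\Big(\frac{12}{j'}-10\Big)\frac{2h'-1}{j'}\,q_{h'}(x)\Big]\,.
\ee

Question \emph{b)} is answered in Appendix~\ref{mixing}. For even $\ell'$ and $h'=\ell'+3$,
\be
\cN_{h'}\sum_\cO\gamma_\cO^2f^2_{\phi\phi\cO}=-t\,b^2\,(2h'-1)\,\frac{j'-2}{j'}\,w_{h'}\,,\qquad
w_{h'}=24\,\frac{2S_1(h'-1)-1}{j'-2}+\frac1{j'}+\frac{12}{j'^2}\,. \label{w}
\ee
Adding the two towers we obtain
\begin{align}
X=\Sigma_1(x)-2E[\Sigma_1]+t\Big\{&\Theta(x)+12(1+\log y)\Sigma_2(x)+\tfrac12L\,\big[\Sigma_1-12\Sigma_2-\Sigma_3\big](x)\nonumber\\
&+\log x\;E[12\Sigma_2-\Sigma_1-\Sigma_3]\Big\}\,. \label{X}
\end{align}
By Appendix~\ref{sums}, its small-$x$ limit is
\be
X\simeq tL\log^3x+\big(\tfrac14+3tL\big)\log^2x+\big(\tfrac32+tX_1\big)\log x+X_0\,. \label{Xlogs}
\ee
The functions $X_0$ and $X_1$ first enter $\gamma$ at order $t^3$, so their integrals are needed only at even integer $h$. There,
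\begin{align}
\cI[X_0]&=-\frac\kappa2+\frac{4+\zeta_2}{2j}-\frac1{2j^3}\,,\label{IX0}\\
\cI[X_1]&=\frac{36\zeta_3+12\cS-18S_1-10\zeta_2-\frac{23}2-6(j+2)\kappa}{j}+\frac{6(\zeta_2-1)}{j^2}-\frac{37}{2j^3}-\frac6{j^4}\,,\label{IX1}
\end{align}
with
\be
\cS=S_{-3}-S_3-2S_{1,-2}\,,\qquad\kappa=-\frac{2(1+S_{-2})}{j-2}\,.
\ee
At $h=2$ the latter is replaced by its limit $\kappa=\zeta_3-\frac43$.

The higher logarithms provide a first check. By \eqref{Xlogs}, the coefficients of $\log^2x$ and $\log^3x$ in $U$ are $\frac18R^2(1+22t/j)$ and $b^2t/(2j^3)$. These equal $\gamma^2/8$ and $\gamma^3/48$, as \eqref{U} demands. Both equalities fail without the twist-six tower.

\section{Tuning to the fixed point}

Inserting \eqref{Uphi}, \eqref{IX0} and \eqref{IX1} in \eqref{Utot}, the constant term is
\be
A=1-\frac{t^2}{j}\Big[120\zeta_2+144\kappa+\frac{24-144\zeta_2}{j}+\frac{300}{j^2}+\frac{144}{j^3}\Big]\,. \label{A}
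\ee
Twice the coefficient of $\log x$, divided by $A$, is the three-loop anomalous dimension:
\begin{align}
\gamma(h)&=R(h)\Big[1+\frac{\frac32b-25t}{j}+t^2\,\frac{\omega-120\zeta_2}{j}+O(t^3)\Big]\,,\label{master}\\
\omega&=864\zeta_3+\frac{1261}{9}-72S_1+288\,\cS-144(j+1)\kappa-\frac{145}{j}-\frac{144}{j^2}\,.\label{omega}
\end{align}

It remains to solve for $h$ and to fix $b$. From now on $n=\ell+1$, $j=n(n+1)$ and $u=12/j$, and harmonic sums have argument $n$. The denominator of $R$ is $(n+\gamma_\ell/2)(n+1+\gamma_\ell/2-4\alpha)$. Elsewhere it suffices to use $h=n+1+(u-10)t$ and $\partial_hS_1=\zeta_2-S_2$. Writing $b=24t\exp[\beta_1t+(\beta_2+100\zeta_2)t^2]$ and expanding the logarithm of \eqref{master}, we find
\begin{align}
\gamma_\ell&=\frac{24t}{j}\,\exp\big[c_1t+c_2t^2+O(t^3)\big]\,,\label{gl}\\
c_1&=\beta_1+10S_1+\frac{11}{j}-\frac un-\frac{u-20}{n+1}\,,\\
c_2&=\beta_2+\frac{86}{9}S_1+(10-u)\Big[10S_2+\frac{11(2n+1)}{j^2}\Big]+\frac{36\beta_1+\omega-(2n+1)u\,c_1}{j}\nonumber\\
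&\quad-\frac{121}{2j^2}+\frac{172}{9(n+1)}+\frac{u^2}{2n^2}+\frac{(u-20)^2}{2(n+1)^2}\,.
\end{align}
We tune $b$ by imposing $\Delta_T=D$, that is $\gamma_2=-2\gamma_\phi$. With \eqref{input} this gives
\be
\beta_1=-\frac{127}{9}\,,\qquad\beta_2=-\frac{4795}{54}-264\zeta_3\,. \label{betas}
\ee
No free parameter is left. The lowest spins are listed in Table~\ref{tab:c}. The values of $c_1$ reproduce the two-loop results of~\cite{Goncalves}.

\begin{table}[h]
\renewcommand{\arraystretch}{1.5}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\ell$&$\cS$&$\kappa$&$\omega$&$c_1$&$c_2$\\ \hline
0&$0$&$\zeta_3-\frac43$&$\frac{9641}{18}+432\zeta_3$&$\frac{43}{18}$&$\frac{4967}{216}-48\zeta_3$\\
2&$\frac54$&$-\frac1{36}$&$\frac{14653}{36}+864\zeta_3$&$\frac{86}{9}$&$\frac{1559}{27}-192\zeta_3$\\
4&$\frac{63}{32}$&$-\frac{83}{7200}$&$\frac{26513}{45}+864\zeta_3$&$\frac{2762}{225}$&$\frac{11364541}{135000}-\frac{1176}{5}\zeta_3$\\
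6&$2.47069$&$-0.0062503$&$713.65+864\zeta_3$&$\frac{102005}{7056}$&$-206.09$
\end{tabular}
\end{ruledtabular}
\caption{The coefficients in \eqref{gl}. The row $\ell=0$ is an analytic continuation, used only as a check.}
\label{tab:c}
\end{table}

Through \eqref{bdef}, the tuned value of $b$ also determines
\be
f^2_{\phi\phi\phi}=-\frac23\eps-\frac{143}{243}\eps^2+\Big(\frac{44\zeta_3}{81}-\frac{8752}{19683}\Big)\eps^3+O(\eps^4)\,. \label{fff}
\ee
Its first two terms agree with~\cite{Goncalves}, where $\eps$ has the opposite sign.

\medskip

There are two checks at three loops. The first uses the observation of~\cite{Goncalves} that the family, continued to $\ell=0$, passes through the shadow of $\phi$. This requires $\gamma_0=D-3\Delta$, and \eqref{input} gives
\be
D-3\Delta=12t\,\exp\Big[\tfrac{43}{18}t+\big(\tfrac{4967}{216}-48\zeta_3\big)t^2+\dots\Big]\,.
\ee
This is exactly the first row of Table~\ref{tab:c}. Equivalently, had we left the three-loop term of $\gamma_\phi$ unknown, the conditions at $\ell=0$ and $\ell=2$ would have returned its Feynman-diagram value.

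The second check concerns the OPE coefficient at the same point. The shadow symmetry of the partial wave expansion~\cite{CH} requires \eqref{data} to give $f^2_{\phi\phi0}=-f^2_{\phi\phi\phi}\,\mathcal K(D-\Delta)/\mathcal K(\Delta)$, where $\mathcal K(\Delta)=\Gamma(\Delta/2)^4/[\Gamma(\Delta)\Gamma(\Delta-D/2)]$. To our accuracy, this is the statement that at $h=(D-\Delta)/2$
\be
b\,e^{-2\alpha\gamma_E}\,\frac{\Gamma(h)^2\,\Gamma(\gamma_\phi-1)}{\Gamma(1-\gamma_\phi)}=\frac{4(2h-1)(h-2\alpha)(h-1+2\alpha)\,e^{-4\alpha S_1(h-1)}A(h)}{1-\gamma'(h)/2}\,.
\ee
Using \eqref{twoloop}, \eqref{A} and \eqref{betas}, both sides equal $24\exp[-\frac{98}{3}t+(116\zeta_2-72\zeta_3-\frac{4375}{27})t^2+\dots]$. This confirms $\beta_2$, and with it the new term in \eqref{fff}.

\section{Conformal spectrum}

The row $\ell=4$ of Table~\ref{tab:c}, inserted in $\Delta_C=2\Delta_\phi+4+\gamma_4$, gives \eqref{DC}. So far all results are exact coefficients of the $\eps$-expansion. Reaching $D=3$ requires a resummation, and the errors quoted in this section are estimates rather than bounds.

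\subsection{Determining $\Delta_C$}

Since $\Delta_\phi$ is known well and $\Delta_T$ exactly, we resum only the ratio $r=\gamma_4/\gamma_2$:
\be
\Delta_C=4+2\Delta_\phi+r\,(D-2-2\Delta_\phi)\,,\qquad r=0.4+0.060444\,\eps-0.026900\,\eps^2+O(\eps^3)\,. \label{ratio}
\ee
The last coefficient is the new one. In $D=2$ one has $\Delta_\phi=-2/5$. Following~\cite{ACKTX}, we identify $C$ there with the spin-four quasi-primary in the Virasoro family of $\phi$. Then $\Delta_C=18/5$ and $r(\eps{=}4)=1/2$.

We first use this value as a test. The three-loop term allows us to form the $[1/1]$ Pad\'e approximant
\be
r_{[1/1]}=0.4+\frac{0.060444\,\eps}{1+0.44503\,\eps}\,. \label{p11}
\ee
At $\eps=4$ it gives $r=0.487$, or $\Delta_C=3.59$, within $0.3\%$ of the exact dimension. The two-loop truncation of $r$ gives $3.71$.

We then impose $r(4)=1/2$ as a constraint. The two approximants closest to the diagonal are\footnote{As is customary for an asymptotic series, we discard the approximants $[3/0]$ and $[0/3]$, which treat $r$ or $1/r$ as a polynomial. They would give $r(3)=0.461$ and $0.435$.}
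\be
r_{[2/1]}=0.4+0.060444\,\eps-\frac{0.026900\,\eps^2}{1+0.50892\,\eps}\,,\qquad
\frac{0.4}{r_{[1/2]}}=1-0.151111\,\eps+\frac{0.090083\,\eps^2}{1+0.64094\,\eps}\,.
\ee
Table~\ref{tab:pade} shows their values in $D=3$, together with those at lower orders.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lccc}
Input&Approximant&$r(3)$&$\Delta_C$\\ \hline
one loop and $D=2$&$[1/0]$&0.4750&4.700\\
two loops and $D=2$&$[1/1]$&0.4879&4.707\\
three loops and $D=2$&$[2/1]$&0.4855&4.706\\
three loops and $D=2$&$[1/2]$&0.4854&4.706\\
three loops only&$[1/1]$&0.4777&4.701
\end{tabular}
\end{ruledtabular}
\caption{Estimates of $\Delta_C$ in $D=3$ from \eqref{ratio}, with $\Delta_\phi=0.214$.}
\label{tab:pade}
\end{table}

As the error on $r(3)$ we take $0.008$, the whole shift caused by imposing the 2D value. This is three times the shift between two and three loops. Combining it in quadrature with the error on $\Delta_\phi=0.214(2)$~\cite{ACKTX}, we obtain
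\be
\Delta_C=4.706(5)\qquad(D=3)\,. \label{final}
\ee
For a different input, the central value is $4.4855+1.029\,\Delta_\phi$.

As a cross-check we can resum \eqref{DC} directly, as done at two loops in~\cite{ACKTX}. The two-sided $[3/1]$ and $[2/2]$ approximants both give $4.714$, whereas their two-loop counterparts differed by $0.028$. The offset from \eqref{final} can be traced to $\Delta_\phi$. The same three-loop $[3/1]$ approximant gives $\Delta_\phi=0.2225$, which lies above our input by the same amount. Both methods give $\Delta_C-\Delta_\phi=4.492$.

With the six-loop values of $\Delta_\phi$~\cite{Gracey}, the ratio method gives $\Delta_C=5.811(4)$ in $D=4$ and $6.9153(6)$ in $D=5$. These can be tested on the fuzzy three- and four-spheres~\cite{MHZ,Qian}.

The extrapolation deteriorates at higher spin. For $\ell=6$ the analogue of \eqref{p11} gives $5.47$ in $D=2$, to be compared with $28/5$. Its 3D value, $\Delta_{\ell=6}\approx6.6$, is therefore only a rough prediction.

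\subsection{Consequences for the large $N$ extrapolation}

The estimate \eqref{final} lies $0.13$ above the Fuzzy Sphere value of~\cite{EMD} and $0.19$ below that of~\cite{FDV}. It is also below the bootstrap value $4.75(1)$. That value was obtained together with $\Delta_\phi=0.235$~\cite{GR}, and by \eqref{ratio} this accounts for about half of the difference.

On a Fuzzy Sphere with $N$ electrons, an irrelevant operator $\cO$ shifts the rescaled levels by terms of order $N^{(3-\Delta_\cO)/2}$. Using \eqref{final} and $\Delta_{\phi^3}=4.613(6)$, the two leading corrections are
\be
N^{-0.807(3)}\quad\text{from }\phi^3\,,\qquad N^{-0.853(3)}\quad\text{from }C\,.
\ee
These replace the powers $N^{-1}$ and $N^{-0.875}$ used in~\cite{EMD}, and come in the opposite order. Their ratio changes by less than $3\%$ between $N=9$ and $N=16$, so the dependence on $N$ can hardly separate the two couplings. They are better distinguished by their pattern of shifts within a multiplet, as in the Effective Field Theory fit of~\cite{EMD}.

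\section{Conclusions}

Leading-twist dimensions have recently been computed to five loops in the Ising CFT~\cite{CDRS}, and to three loops in the Gross-Neveu-Yukawa model~\cite{CS} and in the cubic theory of a complex scalar~\cite{MMS}, which is a different fixed point from the one studied here.

We have obtained the three-loop result for the LY CFT at every even spin. Its resummation determines the spin-four primary in $D=3$ with an estimated error of $0.005$, comparable to the Fuzzy Sphere errors on the two scalars.

A natural next step is to keep the $x$-independent terms dropped in \eqref{g4lim} and \eqref{g6lim}, which would give the central charge at order $\eps^3$. Four loops would require the twist-eight tower and the two-loop mixing at twist six. On the Fuzzy Sphere, the prediction $\Delta_C-\Delta_\phi=4.492(5)$ offers a benchmark for the extrapolation of high-spin levels.

\appendix

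\section{Mixing at twist six}
\label{mixing}

Here we derive \eqref{w}. We drop the primes, so that $\ell$ is even, $h=\ell+3$ and $j=h(h-1)$. In this appendix $n=h-1$. The one-loop three-body problem is set up in the spirit of~\cite{DM}; see~\cite{HKMQS} for its spectrum in $\phi^3$ theory. We need only one second moment, which can be found without diagonalising it.

\emph{States.} Twist-six primaries of spin $\ell$ contain three fields and $\ell$ null derivatives. They correspond to symmetric polynomials of degree $\ell$ in momentum fractions $u_1+u_2+u_3=1$, orthogonal to all polynomials of lower degree in the measure $u_1u_2u_3\,d^2u$.

The primary in which the pair $(12)$ forms $\phi^2$ depends on $u_3$ alone. It is thus proportional to the Jacobi polynomial $P_\ell^{(3,1)}(2u_3-1)$. With $p(u)=P_n(2u-1)$ we can write it as
\be
\psi_3=\rho''(u_3)\,,\qquad\rho(u)=u\,p'(u)\,,\qquad\|\psi_3\|^2=\frac{j^2(j-2)}{6(2n+1)}\,.
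\ee
The norm follows from the standard Jacobi norm and $\rho''(0)=j(j-2)$.

Let $\Pi_{12}$ project the pair $(12)$ on spin zero. It averages over $u_1$ at fixed $u_3$ with weight $u_1u_2$. Then $\Pi_{12}\psi_1$ is a multiple of $\psi_3$, and comparing leading coefficients gives $\Pi_{12}\psi_1=6\psi_3/j$. Hence $\Psi=\psi_1+\psi_2+\psi_3$ has $\|\Psi\|^2=3(1+12/j)\|\psi_3\|^2$.

\emph{OPE coefficients.} The squared norm of $\Box\phi$ is $16\Delta(\Delta+1)\gamma_\phi(\gamma_\phi+1)\simeq96\gamma_\phi$. At leading order the equation of motion is therefore $\Box\phi=\sqrt{96\gamma_\phi}\,\varphi$, with $\varphi=\phi^2/\sqrt2$.

For a twist-six primary with null polarisation $e$, we have $\langle\cO|\phi(\mathbf x)\phi(0)\rangle=f_{\phi\phi\cO}\,\mathbf x^2(e\cdot\mathbf x)^\ell$. Applying $\Box$ replaces $\mathbf x^2$ by $4h$, so $f^2_{\phi\phi\cO}=6\gamma_\phi f^2_{\varphi\phi\cO}/h^2$.

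The free-theory coefficient $f^2_{\varphi\phi\cO}$ is the generalised free one, $(4)_\ell(2)_\ell/[\ell!\,(\ell+5)_\ell]$, times the overlap $|\langle\cO|\Psi\rangle|^2/(3\|\psi_3\|^2)$. Altogether,
\be
\cN_h\,f^2_{\phi\phi\cO}=\gamma_\phi\,(2h-1)(j-2)\,\frac{|\langle\cO|\Psi\rangle|^2}{3\|\psi_3\|^2}\,. \label{ope6}
\ee

\emph{Dilatation operator.} At one loop the twist is $3\Delta+H$, where $H=H_{12}+H_{23}+H_{31}$. So $\gamma_\cO$ is an eigenvalue of $H-10t$.

The two-field spectrum fixes $H_{12}$. A pair of even spin $k\geq2$ has energy $24t/[(k+1)(k+2)]$. A pair of spin zero is $\phi^2\propto\Box\phi$, with energy $2-\Delta=10t$. Thus
\be
H_{12}=24t\,J_{12}^{-2}-2t\,\Pi_{12}\,,\qquad J_{12}^2F=-\partial_{u_1}^2(u_1u_2F)\quad\text{at fixed }u_3\,.
\ee
By inspection, $J_{12}^{-2}(\psi_1+\psi_2)=[\rho(1-u_3)-\rho(u_1)-\rho(u_2)]/(u_1u_2)$. Define $m(u)=u(1-u)p'(u)$, which obeys $m(1-u)=-m(u)$ and $m'=-jp$. Summing over pairs and using $H_{12}\psi_3=10t\,\psi_3$, we get
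\be
(H-10t)\Psi=24t\,\Big(\Phi-\frac\Psi j\Big)\,,\qquad\Phi=-2\,\frac{m(u_1)+m(u_2)+m(u_3)}{u_1u_2u_3}\,. \label{HPsi}
\ee

\emph{Moments.} Permutation symmetry and the antisymmetry of $m$ reduce the two remaining overlaps to
\begin{align}
\langle\Phi|\Psi\rangle&=-6\int_0^1\!du\;m\,\big[(1-u)\rho''-2\rho'\big]=-6\int_0^1\!du\;m\,m''=\frac{6j^2}{2n+1}\,,\\
\|\Phi\|^2&=-24\int_0^1\!ds\,p'(s)\int_0^s\!dv\,\Big[\frac{m(v)}{v}+\frac{m(v)-m(s)}{s-v}\Big]\,.
\end{align}
Integration by parts shows that the first term of the double integral equals $-(n+1)/(2n+1)$.

By the reflection $(s,v)\to(1-s,1-v)$, the second term is half of the integral over the unit square with $s-v$ replaced by $|s-v|$. We evaluate it with the classical identity
\be
\int_0^1\!dv\,\frac{p_k(v)-p_k(s)}{|s-v|}=-2S_1(k)\,p_k(s)\,,\qquad p_k(u)=P_k(2u-1)\,. \label{legid}
\ee
Since $m=j\,(p_{n-1}-p_{n+1})/(4n+2)$, $\int p'p_{n-1}=2$ and $\int p'p_{n+1}=0$, the second term equals $-jS_1(n-1)/(2n+1)$. Therefore $\|\Phi\|^2=24jS_1(n)/(2n+1)$, and
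\be
\frac{\|\Phi-\Psi/j\|^2}{3\|\psi_3\|^2}=24\,\frac{2S_1(n)-1}{j(j-2)}+\frac1{j^2}+\frac{12}{j^3}=\frac{w_h}{j}\,.
\ee
Combined with \eqref{ope6} and \eqref{HPsi}, this is \eqref{w}.

The first moment offers a check. The same formulas give the weighted average
\be
\langle\tau\rangle-6=24t\Big[\frac{12j}{(j-2)(j+12)}-\frac1j\Big]-20t\,.
\ee
For $\ell=0,2,4,6$ this is $-\eps\times\{0,\frac{28}{45},\frac{262}{315},\frac{12353}{13230}\}$, in agreement with the averages extracted from the four-point function in~\cite{Goncalves}.

\section{Sums and inversion integrals}
\label{sums}

All the sums can be written in terms of $L$ and
\be
\Lambda=-\mathrm{Li}_2(-y)\,,\quad M_2=\Lambda-\frac{L^2}2\,,\quad M_3=\int_0^y\!\frac{dy'}{y'}M_2\,,\quad K=\int_0^y\!\frac{dy'}{1+y'}\Big(\Lambda-\frac{L^2}4\Big)\,,\quad Z=y\,(\zeta_2-M_2)\,.
\ee

\emph{Sums over spin.} With $\tilde q=(2h'-1)\,q_{h'}(Y)$, we have
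\begin{align}
F_1&\equiv\sum_{h'=2,4,\dots}\frac{\tilde q}{j'}=\frac{L^2}4\,,\qquad
F_2\equiv\sum_{h'\geq2}\frac{\tilde q}{j'}=\Lambda-L\,,\qquad
F_3\equiv\sum_{h'\geq2}(-1)^{h'}\frac{\tilde q}{j'^2}=M_3-L\,,\nonumber\\
F_4&\equiv\sum_{h'=3,5,\dots}\frac{2S_1(h'-1)-1}{j'-2}\,\tilde q=(1+2Y)\Big(K+\frac{L^2}4\Big)-2\Lambda+\frac{L^2+L}2\,.\label{Fs}
\end{align}
To show this, start from Heine's formula $\sum_{h'\geq1}P_{h'-1}(1-2v)\,\tilde q=1/(Y+v)$. Evaluating it at $v=0$ and $v=1$, before and after applying \eqref{legid}, gives
\be
\cC_YF_1=\frac{y^2}{2(1+y)}\,,\quad\cC_YF_2=y-L\,,\quad\cC_YF_3=2F_1-F_2\,,\quad(\cC_Y-2)F_4=L+\frac{y^2L-y(2+y)}{2(1+y)}\,,
\ee
where $\cC_Y=y^2\partial_y(1+y)\partial_y$. The closed forms in \eqref{Fs} are the unique solutions that are $O(y^2)$ at small $y$, or $O(y^3)$ in the case of $F_4$.

The sums of the main text satisfy
\be
\Sigma_1=F_1-\tfrac32q_2\,,\qquad12\Sigma_2-\Sigma_1-\Sigma_3=12F_3-F_2-24F_4-\tfrac{15}2q_2\,,
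\ee
with $q_2(Y)=(1+2Y)L-2$. Differentiating $Y(E[F]+F/2)$ with respect to $Y$ confirms that
\begin{gather}
E[q_2]=\frac L2\,,\qquad E[F_1]=\frac{L^2}8+\frac Z2\,,\qquad E[F_2]=\frac{\Lambda+L}2\,,\nonumber\\
E[F_3]=\frac{M_3+L}2+M_2-Z\,,\qquad E[F_4]=E[F_1]+\frac K2-\frac L4\,.\label{Es}
\end{gather}

\emph{Small-$x$ limits.} When the argument of the $F_i$ is $x\to0$, we have $L\to-\log x$, $\Lambda\to L^2/2+\zeta_2$ and $K\to L^3/12+\zeta_2L+\text{const}$. The sums $\Sigma_2$ and $\Theta$, and the $12/j'^2$ part of $\Sigma_3$, converge term by term. For these we use $q_{h'}\simeq-\log x$ and $(2h'-1)/j'^2=(h'-1)^{-2}-h'^{-2}$. Up to constants,
\begin{gather}
\Sigma_2\simeq\big(\tfrac34-\tfrac12\zeta_2\big)\log x\,,\qquad\Theta\simeq\big(18\zeta_3-10\zeta_2-\tfrac{17}2\big)\log x\,,\nonumber\\
\Sigma_3\simeq-2\log^3x-\tfrac{23}4\log^2x-(18\zeta_2+23)\log x\,.
\end{gather}
Substituting in \eqref{X} gives \eqref{Xlogs}, with
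\begin{align}
X_0&=3+\tfrac32L-2E[F_1]\,,\nonumber\\
X_1&=18\zeta_3-16\zeta_2+\tfrac12+(9-6\zeta_2)\log y+(12\zeta_2+4)L+E[12F_3-F_2-24F_4]\,.\label{X01}
\end{align}

\emph{Integrals.} Eq.~\eqref{sp} gives $\cI[1]=1/j$ and $\cI[\log y]=1/j^2-2S_1/j$. For $F$ regular at $y=0$, integration by parts gives $\cI[\cC_yF]=j\,\cI[F]-F(0)$. We apply this to
\begin{gather}
\cC_yL=1\,,\qquad\cC_y\Lambda=1+L\,,\qquad\cC_yM_2=\frac1{1+y}\,,\qquad\cC_yM_3=M_2+\frac Ly\,,\nonumber\\
2\,\cC_yK=\Lambda+M_2+L+\frac L{1+y}\,,\qquad(\cC_y-2)\big[(1+2y)(\zeta_2-M_2)\big]=\frac1{1+y}-2-4L\,.
\end{gather}
In terms of $\sigma=\cI[1/(1+y)]$, $\chi=\cI[L/y]$, $\xi=\cI[L/(1+y)]$ and $\kappa=(\sigma+\zeta_2-2)/(j-2)$, the results are
\begin{gather}
\cI[L]=\frac1{j^2}\,,\qquad\cI[\Lambda]=\frac1{j^2}+\frac1{j^3}\,,\qquad\cI[M_2]=\frac\sigma j\,,\qquad\cI[M_3]=\frac\chi j+\frac\sigma{j^2}\,,\nonumber\\
\cI[K]=\frac\xi{2j}+\frac\sigma{2j^2}+\frac1{j^3}+\frac1{2j^4}\,,\qquad\cI[Z]=\frac\kappa2+\frac{2-\zeta_2+\sigma}{2j}+\frac1{j^2}\,.\label{Is}
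\end{gather}
The recursion $(2h-1)(1+2y)q_h=hq_{h+1}+(h-1)q_{h-1}$, together with the decay of the integrals at large $h$, implies
\be
\sigma(h+1)+\sigma(h)=\frac2{h^2}\,,\qquad\chi(h+1)-\chi(h)=-\frac2{h^3}\,,\qquad\xi(h+1)+\xi(h)=\frac{2\sigma(h)}h-\frac2{h^3}\,.
\ee
The initial values are $\sigma(1)=\zeta_2$, $\chi(1)=2\zeta_3$ and $\xi(1)=\zeta_3$. For even $h$ we conclude that
\be
\sigma=-\zeta_2-2S_{-2}\,,\qquad\chi=2\zeta_3-2S_3\,,\qquad\xi=2\zeta_2S_1-\zeta_3+4S_{1,-2}-2S_{-3}\,. \label{hs}
\ee
For general $h$, $\sigma=2\sum_{k\geq0}(-1)^k/(h+k)^2$, which gives $\kappa\to\sigma'(2)/3=\zeta_3-\frac43$ as $h\to2$. Inserting \eqref{Es}, \eqref{Is} and \eqref{hs} in \eqref{X01} yields \eqref{IX0} and \eqref{IX1}.

\begin{thebibliography}{99}
\bibitem{EMD} J.~Elias Mir\'o and O.~Delouche, \emph{Flowing from the Ising model on the fuzzy sphere to the 3D Lee-Yang CFT}, JHEP \textbf{10} (2025) 037, arXiv:2505.07655.
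\bibitem{ACKTX} E.~Arguello Cruz, I.~R.~Klebanov, G.~Tarnopolsky and Y.~Xin, \emph{Yang-Lee quantum criticality in various dimensions}, arXiv:2505.06369.
\bibitem{FDV} R.~Fan, J.~Dong and A.~Vishwanath, \emph{Simulating the non-unitary Yang-Lee conformal field theory on the fuzzy sphere}, arXiv:2505.06342.
\bibitem{Fisher} M.~E.~Fisher, Phys. Rev. Lett. \textbf{40} (1978) 1610.
\bibitem{Cardy} J.~L.~Cardy, Phys. Rev. Lett. \textbf{54} (1985) 1354.
\bibitem{Schnetz} O.~Schnetz, \emph{$\phi^3$ theory at six loops}, arXiv:2505.15485.
\bibitem{Gracey} J.~A.~Gracey, \emph{Six loop critical exponent analysis for Lee-Yang and percolation theory}, arXiv:2510.05723.
\bibitem{GR} F.~Gliozzi and A.~Rago, \emph{Critical exponents of the 3d Ising and related models from conformal bootstrap}, arXiv:1403.6003.
\bibitem{DK} P.~Dey and A.~Kaviraj, \emph{Towards a bootstrap approach to higher orders of epsilon expansion}, arXiv:1711.01173.
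\bibitem{Goncalves} V.~Gon\c{c}alves, \emph{Skeleton expansion and large spin bootstrap for $\phi^3$ theory}, arXiv:1809.09572.
\bibitem{AHvL} L.~F.~Alday, J.~Henriksson and M.~van Loon, \emph{Taming the $\epsilon$-expansion with large spin perturbation theory}, arXiv:1712.02314.
\bibitem{BKM} O.~F.~de Alcantara Bonfim, J.~E.~Kirkham and A.~J.~McKane, J. Phys. A \textbf{14} (1981) 2391.
\bibitem{CH} S.~Caron-Huot, \emph{Analyticity in spin in conformal theories}, arXiv:1703.00278.
\bibitem{SD} D.~Simmons-Duffin, \emph{The lightcone bootstrap and the spectrum of the 3d Ising CFT}, arXiv:1612.08471.
\bibitem{DO} F.~A.~Dolan and H.~Osborn, arXiv:hep-th/0011040, arXiv:hep-th/0309180 and arXiv:1108.6194.
\bibitem{MHZ} X.~Meng, L.~Hu and W.~Zhu, \emph{Conformal nature of quantum phase transitions via fuzzy three-sphere regularization}, arXiv:2607.11371.
\bibitem{Qian} J.~Qian, \emph{Regulating free-scalar and Yang-Lee 5d CFTs on the fuzzy four sphere}, arXiv:2609.00148.
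\bibitem{CDRS} L.~Chen, M.~Derda, J.~Roosmale Nepveu and C.-H.~Shen, \emph{Operator product expansion in perturbative CFTs from EFT matching}, arXiv:2612.15639.
\bibitem{CS} M.~Chakraborty and L.~A.~Shumilov, \emph{Three-loop anomalous dimensions of leading-twist operators in the Gross-Neveu-Yukawa model}, arXiv:2609.34323.
\bibitem{MMS} A.~N.~Manashov, S.~Moch and L.~A.~Shumilov, \emph{Anomalous dimensions at small spins}, JHEP \textbf{09} (2025) 106, arXiv:2506.05132.
\bibitem{DM} S.~E.~Derkachov and A.~N.~Manashov, Nucl. Phys. B \textbf{455} (1995) 685.
\bibitem{HKMQS} S.~Harris, A.~Kaviraj, J.~A.~Mann, L.~Quintavalle and V.~Schomerus, \emph{Comb channel lightcone bootstrap II: triple-twist anomalous dimensions}, arXiv:2401.10986.
\end{thebibliography}

\end{document}
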